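\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Supp}{Supp}

\title{A frame-free construction of the quaternionic K\"ahler metrics associated to mutually local variations of BPS structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cort\'es and Tulli that produces a quaternionic K\"ahler metric from a conical special K\"ahler manifold and a mutually local variation of BPS structures. The main observation is that an explicit linear shear of each tangent space takes the instanton corrected K\"ahler forms to forms of semi-flat type. This settles the quaternion relations and non-degeneracy, and reduces the signature to that of a tensor on the base, without adapted frames or special coordinates. The passage to the quaternionic K\"ahler metric is then checked directly, by the same argument in all dimensions.
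\end{abstract}

\textit{Keywords: quaternionic K\"ahler metrics, special K\"ahler manifolds, BPS structures, HK-QK correspondence.}

\medskip
\textit{MSC class: 53C26}

\tableofcontents

\section{Introduction}

The hypermultiplet moduli spaces of type II string theory are expected to carry quaternionic K\"ahler (QK) metrics. In perturbation theory these come from the 1-loop corrected c-map, which factors into two steps \cite{APP,ACDM}. The rigid c-map first takes a conical affine special K\"ahler (CASK) manifold to a semi-flat hyperk\"ahler (HK) manifold. The HK-QK correspondence \cite{Hay,ACM} then takes the latter to a QK manifold.

Instanton corrections to the semi-flat metric were proposed by Gaiotto, Moore and Neitzke \cite{GMN}. For mutually local charges, Alexandrov and Banerjee \cite{AB} computed the corrected QK metric by twistor methods, and Cort\'es and Tulli \cite{CT} gave a global mathematical construction. Their main result is \cite[Theorem 4.10]{CT}, which rests on its HK counterpart \cite[Theorem 3.13]{CT}.

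Our aim is to prove both theorems by a shorter route. We do not assume any result of \cite{CT}, nor the rigid c-map, nor the HK-QK correspondence. In more detail:

\begin{itemize}
\item Section \ref{sec:review} contains the definitions and the only integrability statement that we need, Lemma \ref{lem:hitchin}. It serves for both the HK and the QK metric.

\item In Section \ref{sec:HK} we consider the corrected forms $\omega_1,\omega_2,\omega_3$ on $N=T^*M/\Lambda^*$, where $M$ is affine special K\"ahler (ASK). The semi-flat forms depend linearly on the metric $g_M$. We replace $g_M$ in them by the corrected tensor $T$ of \eqref{eq:T}, and show that the result is the pullback of $(\omega_1,\omega_2,\omega_3)$ by an explicit endomorphism $\Psi$ of $TN$ (Lemma \ref{lem:shear}). This gives:

\textbf{Theorem \ref{thm:HK}:} The forms $\omega_1,\omega_2,\omega_3$ define a pseudo-HK structure if and only if $T$ is horizontally non-degenerate. The metric is then determined by $\Psi^*g_N=T\oplus T$.

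\item In Section \ref{sec:QK} we take $M$ to be CASK. We recall the circle bundle $P\to N$ and the tensors $g_P$, $\theta_a$, $X^P$ on it, built using two functions $f,f_1$ on $N$. We then prove the main theorem:

\textbf{Theorem \ref{thm:QK}:} Suppose that $M$ is connected, that $T$ is horizontally non-degenerate, and that the Euler field has an integral curve defined on $[0,\infty)$. On every hypersurface $\overline N\subset P|_{\{ff_1\neq0\}}$ transversal to $X^P$,
\[
g_{\overline N}=-\frac1f\Big(g_P-\frac2f\sum_{a=0}^3\theta_a^2\Big)\Big|_{\overline N}
\]
is a pseudo-QK metric. It is positive definite over the set $\{f>0,\ f_1<0\}\subset N$, which is non-empty.
\end{itemize}

Our argument compares with earlier work as follows:

\begin{itemize}
\item For the HK step, \cite{CT} constructs an integral Darboux frame adapted to the charges, passes to the associated special coordinates, checks non-degeneracy of three block matrices and computes the three complex structures. Tulli \cite{Tul} recovers the same metrics from special Joyce structures, by verifying Pleba\'nski-type equations in special coordinates. In adapted coordinates the metrics are of generalized Gibbons-Hawking type, as is known from \cite{OV,GMN}; see also \cite{FZ}. Lemma \ref{lem:shear} replaces the choice of frame and the calculations made in it. It also applies when the adapted coordinates do not exist, see Section \ref{sec:example}. We have not found it in the literature. The nearest idea we know is that of twisting an elementary deformation \cite{MS,Swa16}.

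\item For the QK step, \cite{CT} quotes \cite{ACM,ACDM}, where a HK cone is constructed. The shortest proof of the correspondence known to us is due to Dyckmanns and Vaughan \cite{DV}, and the structure equation that we verify is theirs. They split the tangent bundle, complete a square and rescale a coframe. They then apply Swann's criteria \cite{Swa91}, and treat dimension four by embedding into an eight-dimensional example. We instead evaluate on the horizontal distribution of $P$, as in the twist picture of Macia and Swann \cite{MS}. There the equation is immediate, and Lemma \ref{lem:hitchin} finishes the proof in every dimension.

\item The forms $\omega_j$, the primitive of the correction to $\omega_3$ and the data on $P$ are those of \cite{GMN,CT}. The idea of finding the signature far out along the Euler field is taken from \cite{CT}.
\end{itemize}

\section{Review of special K\"ahler and quaternionic geometry}\label{sec:review}

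Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and $D$ is the Levi-Civita connection of the metric under discussion. Pullbacks by bundle projections are not written.

\subsection{Special K\"ahler manifolds and BPS structures}

\begin{definition}
An integral ASK manifold $(M,g_M,\omega_M,\nabla,\Lambda)$ consists of:
\begin{itemize}
\item a pseudo-K\"ahler manifold with complex structure $J$ and $\omega_M=g_M(J-,-)$;
\item a flat torsion-free connection $\nabla$ with $\nabla\omega_M=0$ and $(\nabla_vJ)w=(\nabla_wJ)v$;
\item a $\nabla$-parallel bundle of full lattices $\Lambda\subset TM$ on which $\langle-,-\rangle:=\omega_M$ is integral and unimodular.
\end{itemize}
A central charge is a section $Z$ of $\Lambda^*\otimes\mathbb C$ such that, for all local sections $\gamma$ of $\Lambda$,
\begin{equation}\label{eq:dZ}
dZ_\gamma(v)=\omega_M(v-iJv,\gamma)=\omega_M(v,\gamma)+ig_M(v,\gamma)\,.
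\end{equation}
\end{definition}

The central charges of \cite{CT} are locally $2\omega_M(\xi^{1,0},-)$ with $\nabla\xi^{1,0}=\frac12(\mathrm{Id}-iJ)$, so they satisfy \eqref{eq:dZ}. We carry the pairing over to $T^*M$ by $v\mapsto\omega_M(v,-)$, and extend it complex bilinearly.

\begin{definition}
An integral CASK manifold is an integral ASK manifold with a vector field $\xi$, the Euler field, such that $\nabla\xi=D\xi=\mathrm{Id}$ and $g_M$ is positive definite on $\mathrm{span}\{\xi,J\xi\}$ and negative definite on its orthogonal complement. We write $r^2:=g_M(\xi,\xi)>0$ and $\dim_{\mathbb C}M=n+1$.
\end{definition}

In the CASK case, since both connections are torsion-free, we have $\mathcal L_\xi\omega_M=2\omega_M$ and $\nabla_\xi J=\mathcal L_\xi J=D_\xi J=0$. Hence $\nabla_v(J\xi)=(\nabla_\xi J)v+Jv=Jv$, and $Z:=\omega_M(\xi-iJ\xi,-)$ is a central charge. This canonical choice is always understood. We note that
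\begin{equation}\label{eq:cask}
dZ_\gamma(\xi)=Z_\gamma,\qquad dZ_\gamma(J\xi)=iZ_\gamma,\qquad d(\iota_\xi\omega_M)=2\omega_M,\qquad 2\iota_{J\xi}\omega_M=-d(r^2)\,.
\end{equation}

\begin{definition}
A mutually local variation of BPS structures over $(M,\Lambda,Z)$ is a locally constant function $\Omega:\Lambda\to\mathbb Z$ with $\Omega(-\gamma)=\Omega(\gamma)$ and the following properties:
\begin{itemize}
\item Mutual locality: $\langle\gamma,\gamma'\rangle=0$ for all $\gamma,\gamma'$ in the same fiber of $\Supp(\Omega):=\{\Omega\neq0\}$.
\item Support: given a norm on $TM$, over each compact set there is $C>0$ with $|Z_\gamma|>C|\gamma|$ on $\Supp(\Omega)$.
\item Convergence: for all $R>0$, the series $\sum_\gamma|\Omega(\gamma)|e^{-R|Z_\gamma|}$ converges normally on compact sets.
\end{itemize}
\end{definition}

Local constancy is what the wall-crossing formula in the general definition \cite{Bri,CT} amounts to for mutually local charges. All sums over $\gamma$ run over $\Supp(\Omega)$.

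\subsection{Hyper-Hermitian triples}

\begin{definition}
Three real $2$-forms are a hyper-Hermitian triple if $\omega_j=g(I_j-,-)$ for a non-degenerate symmetric form $g$ and endomorphisms with $I_j^2=-1$ and $I_1I_2=I_3$. The triple determines $I_j=-\omega_k^{-1}\omega_l$, and hence $g$.

On a manifold, the triple is pseudo-HK if $DI_j=0$ for all $j$. The metric $g$ is pseudo-QK, with quaternionic structure $Q:=\mathrm{span}\{I_1,I_2,I_3\}$, if $D$ preserves $Q$. In dimension four, where $Q\cong\Lambda^2_+$, one also requires that $g$ be Einstein with $W_+=0$.
\end{definition}

The next lemma is known. Part (a) is Hitchin's \cite[Lemma 6.8]{Hit}. For (b) see \cite{Swa91}, and \cite{Ple} in dimension four. We adapt Hitchin's argument to prove all cases together.

\begin{lemma}\label{lem:hitchin}
Let $(\omega_1,\omega_2,\omega_3)$ be a hyper-Hermitian triple on a manifold, with metric $g$.
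\begin{itemize}
\item[(a)] If $d\omega_j=0$ for all $j$, then the triple is pseudo-HK.
\item[(b)] If $\omega_j=d\kappa_j+2\kappa_k\wedge\kappa_l$ for real $1$-forms $\kappa_1,\kappa_2,\kappa_3$, then $g$ is pseudo-QK.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa_j=0$ in case (a). In both cases $d\omega_j=2(\kappa_l\wedge\omega_k-\kappa_k\wedge\omega_l)$. The metric connection $D':=D-\sum_j\kappa_j\otimes I_j$ satisfies
\begin{equation}\label{eq:Dprime}
D'I_j=DI_j-2(\kappa_l\otimes I_k-\kappa_k\otimes I_l)\,.
\end{equation}
Since $d\omega_j$ is the cyclic sum of $D\omega_j$, the cyclic sum of $(D'_x\omega_j)(y,z)$ over $x,y,z$ vanishes.

We claim that $s(x,y,z):=(D'_x\omega_3)(y,z)=g((D'_xI_3)y,z)$ is zero. Let $E$ be the $(-i)$-eigenbundle of $I_3$. As $D'_xI_3$ anticommutes with $I_3$, it exchanges the isotropic bundles $E$ and $\overline E$. So $s(x,y,z)=0$ if one of $y,z$ lies in $E$ and the other in $\overline E$. By reality it remains to consider $y,z\in E$.

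If $x\in\overline E$, the cyclic identity for $\omega_3$ reduces to $s(x,y,z)=0$. Now let $x,y$ be sections of $E$. The form $\varpi=\omega_1+i\omega_2=g(I_1(1-iI_3)-,-)$ has kernel $E$, so its cyclic identity reduces to $\varpi(D'_xy-D'_yx,-)=0$. Thus $D'_xy-D'_yx\in E$, and $(D'_xI_3)y=-(I_3+i)D'_xy$ is symmetric in $x,y$. On $E$ the tensor $s$ is therefore symmetric in its first two arguments and skew in its last two, so it vanishes.

Hence $D'I_3=0$, and by cyclic symmetry $D'I_j=0$ for all $j$. By \eqref{eq:Dprime} this proves (a), and shows in case (b) that $Q$ is parallel. Differentiating once more, the curvature in case (b) satisfies $[R,I_j]=2(\omega_l\otimes I_k-\omega_k\otimes I_l)$. So the $Q$-component of $R$ is $\sum_j\omega_j\otimes I_j$. In dimension four this is a constant multiple of the projection $\Lambda^2\to\Lambda^2_+$, which means that $W_+$ and the trace-free Ricci tensor vanish.
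\end{proof}

\begin{remark}
On a pseudo-QK manifold the $Q$-component of $R$ is $-\frac\nu2\sum_j\omega_j\otimes I_j$, where $\nu$ is the reduced scalar curvature (see \cite[Section 1.1]{ACDM}). So $\nu=-2$ in case (b).
\end{remark}

\section{The instanton corrected HK structure}\label{sec:HK}

Let $M$ be an integral ASK manifold with a central charge $Z$ and a mutually local $\Omega$. Put $N:=T^*M/\Lambda^*$, and let $t_\gamma$ be the $\mathbb R/\mathbb Z$-valued local function on $N$ given by evaluation on $\gamma$.

\subsection{The corrected forms}

All corrections come from one function on $\mathbb C^\times\times\mathbb R/\mathbb Z$. In coordinates $(z=\rho e^{i\phi},t)$, and with $K_0,K_1$ the modified Bessel functions, let
\begin{equation}
u:=-\frac1{4\pi^2}\sum_{m>0}\frac{\cos(2\pi mt)}{m}\,\rho K_1(2\pi m\rho),\qquad V:=\frac{u_\rho}{\rho},\qquad A:=u_t\,d\phi\,.
\end{equation}
The identities $(xK_1)'=-xK_0$ and $K_0'=-K_1$ give
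\begin{equation}\label{eq:VA}
V=\frac1{2\pi}\sum_{m>0}\cos(2\pi mt)K_0(2\pi m\rho),\qquad
A=\frac1{2\pi}\sum_{m>0}\sin(2\pi mt)\,\rho K_1(2\pi m\rho)\,d\phi\,,
\end{equation}
and $u_{tt}+\rho V_\rho=0$. For $\gamma\in\Supp(\Omega)$ we write $u_\gamma,V_\gamma,A_\gamma,d\phi_\gamma$ for the pullbacks by $(Z_\gamma,t_\gamma)$. On $N$ we define
\begin{align}
\varpi=\omega_1+i\omega_2&:=-\langle dZ\wedge dt\rangle+\sum_\gamma\Omega(\gamma)\,dZ_\gamma\wedge(A_\gamma-iV_\gamma dt_\gamma)\,,\label{eq:varpi}\\
\omega_3&:=\frac14\langle dZ\wedge d\overline Z\rangle-\frac12\langle dt\wedge dt\rangle+\sum_\gamma\Omega(\gamma)\Big(\frac i2V_\gamma\,dZ_\gamma\wedge d\overline Z_\gamma+dt_\gamma\wedge A_\gamma\Big)\,,\label{eq:omega3}\\
T&:=g_M+\sum_\gamma\Omega(\gamma)V_\gamma|dZ_\gamma|^2\,.\label{eq:T}
\end{align}
Here $\langle\alpha\wedge\beta\rangle(y,y')=\langle\alpha(y),\beta(y')\rangle-\langle\alpha(y'),\beta(y)\rangle$, so that $\frac14\langle dZ\wedge d\overline Z\rangle=\omega_M$ by \eqref{eq:dZ}. At each point of $N$ we regard $T$ as a $J$-invariant symmetric form on the underlying tangent space of $M$. It is called horizontally non-degenerate if all these forms are non-degenerate.

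For $\rho\geq\epsilon>0$, the function $u$ and each of its derivatives is $O(e^{-2\rho})$. On a compact set, each derivative of $Z_\gamma$ and $t_\gamma$ is $O(|\gamma|)$. By the support property, any fixed derivative of the $\gamma$-th term of our series is then $O(|\Omega(\gamma)|e^{-|Z_\gamma|})$. So all series in this paper converge locally uniformly together with their derivatives.

\begin{remark}
These are the tensors of \cite{CT}, where the angles $\theta_\gamma=2\pi t_\gamma$ are used. The quantities $V_\gamma^{\rm inst}$, $A_\gamma^{\rm inst}$ and $\eta_\gamma^{\rm inst}$ of that paper have real parts $V_\gamma$, $A_\gamma$ and $u_\gamma d\phi_\gamma$. The contributions of their imaginary parts cancel between $\gamma$ and $-\gamma$.
\end{remark}

\begin{lemma}\label{lem:closed}
The forms $\omega_j$ are closed, and
\begin{equation}\label{eq:omega3exact}
\omega_3=\omega_M-\frac12\langle dt\wedge dt\rangle+\sum_\gamma\Omega(\gamma)\,du_\gamma\wedge d\phi_\gamma\,.
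\end{equation}
\end{lemma}

\begin{proof}
The terms without $\Omega$ are closed. For the others, $dz=e^{i\phi}(d\rho+i\rho\,d\phi)$ gives
\begin{align*}
\tfrac i2V\,dz\wedge d\overline z+dt\wedge A&=du\wedge d\phi\,,\\
d\big(dz\wedge(A-iV\,dt)\big)&=-e^{i\phi}(u_{tt}+\rho V_\rho)\,d\rho\wedge dt\wedge d\phi=0\,.\qedhere
\end{align*}
\end{proof}

\subsection{The shear}

We write a tangent vector $y$ of $N$ as a pair $(v,w)$ of tangent vectors of $M$. Here $v$ is the projection of $y$, and $w$ is defined by $dt_\gamma(y)=\omega_M(w,\gamma)$ for all $\gamma\in\Lambda$. Set $b_\gamma(y):=g_M(w,\gamma)$ and
\begin{equation}\label{eq:Psi}
\Psi:=\mathrm{Id}+\sum_\gamma a_\gamma\otimes\partial_\gamma,\qquad\text{where}\qquad a_\gamma:=\Omega(\gamma)(A_\gamma+V_\gamma b_\gamma),\quad \partial_\gamma:=(0,\gamma)\,.
\end{equation}

\begin{theorem}\label{thm:HK}
The forms \eqref{eq:varpi} and \eqref{eq:omega3} define a pseudo-HK structure on $N$ if and only if $T$ is horizontally non-degenerate. In that case $\Psi$ is invertible, and the metric $g_N$ satisfies
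\begin{equation}\label{eq:gN}
\Psi^*g_N=T\oplus T\,.
\end{equation}
\end{theorem}

For the proof we need one lemma. The endomorphisms
\[
J_1(v,w):=(-Jw,-Jv),\qquad J_2(v,w):=(w,-v),\qquad J_3(v,w):=(Jv,-Jw)
\]
satisfy the quaternion relations. They are skew for $S\oplus S$ whenever $S$ is a $J$-invariant symmetric form. The $2$-forms $\omega_j^S:=(S\oplus S)(J_j-,-)$ are linear in $S$, and they are a hyper-Hermitian triple if $S$ is non-degenerate.

\begin{lemma}\label{lem:shear}
$\Psi^*\omega_j=\omega_j^T$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
In terms of the Hermitian form $h_S:=S-iS(J-,-)$, we have for $y=(v,w)$ and $y'=(v',w')$
\begin{equation}\label{eq:double}
\begin{split}
(\omega_1^S+i\omega_2^S)(y,y')&=ih_S(v',w)-ih_S(v,w')\,,\\
\omega_3^S(y,y')&=\mathrm{Im}\,h_S(w,w')-\mathrm{Im}\,h_S(v,v')\,.
\end{split}
\end{equation}
For $S=g_M$ we have $ih_S(v,-)=\omega_M(v-iJv,-)=dZ(v)$. So \eqref{eq:double} gives the semi-flat terms $-\langle dZ\wedge dt\rangle$ and $\omega_M-\frac12\langle dt\wedge dt\rangle$. For $S=|dZ_\gamma|^2$ we have $h_S=dZ_\gamma\otimes d\overline Z_\gamma$, and $dZ_\gamma(w)=(dt_\gamma+ib_\gamma)(y)$ by \eqref{eq:dZ}. So \eqref{eq:double} gives
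\[
dZ_\gamma\wedge(-b_\gamma-i\,dt_\gamma)\qquad\text{and}\qquad\tfrac i2\,dZ_\gamma\wedge d\overline Z_\gamma-dt_\gamma\wedge b_\gamma\,.
\]
By linearity, $\omega_j^T$ arises from $\omega_j$ on replacing each $A_\gamma$ by $-V_\gamma b_\gamma$. With the notation $(x^1_\gamma,x^2_\gamma,x^3_\gamma):=(\mathrm{Re}\,Z_\gamma,\mathrm{Im}\,Z_\gamma,t_\gamma)$, this says
\begin{equation}\label{eq:difference}
\omega_j^T=\omega_j+\sum_\gamma a_\gamma\wedge dx_\gamma^j\,.
\end{equation}

Now let $\gamma,\gamma'\in\Supp(\Omega)$. The forms $dZ_{\gamma'}$ and $A_{\gamma'}$ vanish on the vertical vector $\partial_\gamma$. So does $dt_{\gamma'}$, because $dt_{\gamma'}(\partial_\gamma)=\langle\gamma,\gamma'\rangle=0$. Only the semi-flat terms therefore contribute to $\omega_j(\partial_\gamma,-)$, and \eqref{eq:double} yields
\[
\omega_j(\partial_\gamma,-)=dx_\gamma^j,\qquad\omega_j(\partial_\gamma,\partial_{\gamma'})=0\,.
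\]
Expanding $\omega_j(\Psi-,\Psi-)$ now gives the right-hand side of \eqref{eq:difference}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
Suppose that $T$ is horizontally non-degenerate. Then $\Psi^*\omega_1=\omega_1^T$ is non-degenerate, so $\Psi$ is invertible. Hence the forms $\omega_j=(\Psi^{-1})^*\omega_j^T$ are a hyper-Hermitian triple whose metric satisfies \eqref{eq:gN}. The triple is pseudo-HK by Lemmas \ref{lem:closed} and \ref{lem:hitchin}(a).

Conversely, suppose that $\omega_1$ is non-degenerate. If $\Psi(v,w)=0$, then $v=0$ and $w+\sum_\gamma\Omega(\gamma)V_\gamma\,g_M(w,\gamma)\gamma=0$. Since $dt_\gamma(0,Jw)=-g_M(w,\gamma)$ and $dZ_\gamma=ih_{g_M}(-,\gamma)$, equations \eqref{eq:varpi} and \eqref{eq:double} give
\[
\varpi\big((0,Jw),(v',w')\big)=h_{g_M}\Big(v',\,w+\sum_\gamma\Omega(\gamma)V_\gamma\,g_M(w,\gamma)\gamma\Big)=0
\]
for all $(v',w')$. Thus $w=0$, and $\Psi$ is invertible. So $\omega_1^T=\Psi^*\omega_1$ is non-degenerate, and therefore so is $T$.
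\end{proof}

\subsection{The CASK case}

From now on $M$ is CASK and $T$ is horizontally non-degenerate. Fix $c\in\mathbb R$ and define on $N$
\begin{equation}\label{eq:ff1}
X:=(2J\xi,0),\qquad f:=2\pi r^2-c+4\pi\sum_\gamma\Omega(\gamma)u_\gamma,\qquad f_1:=f-\pi g_N(X,X)\,.
\end{equation}
By \eqref{eq:cask} we have $X(Z_\gamma)=2iZ_\gamma$ and $X(t_\gamma)=0$ for all $\gamma\in\Lambda$. For $\gamma\in\Supp(\Omega)$, the map $(Z_\gamma,t_\gamma)$ thus takes $X$ to $2\partial_\phi$, which preserves $u$, $V$ and $A$. From \eqref{eq:varpi}, \eqref{eq:omega3exact} and \eqref{eq:cask} we obtain
\begin{equation}\label{eq:rot}
\mathcal L_X\varpi=2i\varpi,\qquad df=-2\pi\,\iota_X\omega_3\,.
\end{equation}

\begin{proposition}\label{prop:ray}
Suppose that $M$ is connected and that $\xi$ has an integral curve defined on $[0,\infty)$. Then $g_N$ has signature $(4,4n)$, and $f>0>f_1$ at some point of $N$.
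\end{proposition}

\begin{proof}
Lift the curve to a curve $p_s$ in the zero section of $N$, and trivialize $TM$ along it by $\nabla$. Since $\nabla_\xi J=0$, the data $\Omega$, $g_M$ and $dZ_\gamma$ become constant, whereas $Z_\gamma$ and $r$ are proportional to $e^s$. On the zero section $A_\gamma=0$ by \eqref{eq:VA}, so $\Psi X=X$ there. Thus \eqref{eq:gN} gives at $p_s$
\[
g_N(X,X)=4\,T(J\xi,J\xi)=4r^2+4\sum_\gamma\Omega(\gamma)V_\gamma|Z_\gamma|^2\,.
\]
By the decay of $u$ and $V$ and the support property at $p_0$, the series here and those in $T$ and $f$ are bounded at $p_s$ by a constant times $\sum_\gamma|\Omega(\gamma)|\exp(-e^s|Z_\gamma(p_0)|)$. This tends to zero as $s\to\infty$, by dominated convergence. Hence
\[
T\to g_M,\qquad f=2\pi r^2-c+o(1)\to+\infty,\qquad f_1=-2\pi r^2-c+o(1)\to-\infty\,.
\]
By \eqref{eq:gN}, the signature of $g_N$ at $p_s$ is eventually that of $g_M\oplus g_M$, namely $(4,4n)$. The signature is constant because $N$ is connected.
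\end{proof}

\section{The instanton corrected QK metric}\label{sec:QK}

\subsection{The circle bundle}

Following \cite{CT}, let $P\to N$ be the circle bundle obtained by dividing $T^*M\times\mathbb R$ fiberwise by the maps
\[
(t,\sigma)\mapsto\big(t+\delta,\ \sigma+\pi\langle\delta,t\rangle+\pi m\big),\qquad\delta\in\Lambda^*,\ m\in\mathbb Z\,.
\]
These form a group because the pairing is integral on $\Lambda^*$, and they preserve $d\sigma-\pi\langle t,dt\rangle$.

\begin{definition}
On $P$ we consider the connection
\begin{equation}\label{eq:eta}
\eta:=d\sigma-\pi\langle t,dt\rangle+\pi\,\iota_\xi\omega_M+2\pi\sum_\gamma\Omega(\gamma)u_\gamma\,d\phi_\gamma-\pi\,\iota_Xg_N
\end{equation}
and the $1$-forms
\begin{equation}\label{eq:theta}
\theta_0:=-\tfrac12df=\pi\,\iota_X\omega_3,\quad\ \theta_1:=\pi\,\iota_X\omega_2,\quad\ \theta_2:=-\pi\,\iota_X\omega_1,\quad\ \theta_3:=\eta+\pi\,\iota_Xg_N\,.
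\end{equation}
Let $X^P$ be the lift of $X$ with $\eta(X^P)=f_1$. Put $N':=\{f\neq0,\ f_1\neq0\}$ and $N'_+:=\{f>0,\ f_1<0\}$. Over $N'$ let
\[
g_P:=\frac2{f_1}\eta^2+2\pi g_N\,.
\]
\end{definition}

The forms are numbered so that
\begin{equation}\label{eq:dtheta}
d\theta_j=2\pi\omega_j,\qquad j=1,2,3\,.
\end{equation}
For $j=1,2$ this follows from Cartan's formula, $d\varpi=0$ and \eqref{eq:rot}. For $j=3$ it follows from \eqref{eq:cask} and \eqref{eq:omega3exact}.

\begin{remark}\leavevmode
\begin{itemize}
\item In \cite{CT}, our $X^P$ and $(\theta_0,\theta_1,\theta_2,\theta_3)$ are called $X_1^P$ and $(\theta_0^P,\theta_2^P,\theta_3^P,\theta_1^P)$. The set $N'$ is restricted there by the further condition $g_N(X,X)\neq0$, which we do not need. It holds on $N'_+$, since $\pi g_N(X,X)=f-f_1$.
\item The connection $\eta$ is hyperholomorphic (cf.\ \cite{Hay}), although we will not use this. Indeed, $X$ rotates the triple by \eqref{eq:rot}, so it is Killing and $[DX,I_j]=-\mathcal L_XI_j=[I_3,I_j]$. Thus $d\eta=2\pi g_N((I_3-DX)-,-)$ is of type $(1,1)$ for every $I_j$.
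\end{itemize}
\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{thm:QK}
Let $M$ be a connected integral CASK manifold, and $\Omega$ a mutually local variation of BPS structures for which $T$ is horizontally non-degenerate. Suppose that $\xi$ has an integral curve defined on $[0,\infty)$; this holds in particular if its flow generates a free action of the monoid $\mathbb R_{\geq1}$. Then for every $c\in\mathbb R$ the sets $N'_+\subset N'$ are non-empty, and on every hypersurface $\overline N\subset P|_{N'}$ transversal to $X^P$,
\begin{equation}
g_{\overline N}:=-\frac1f\Big(g_P-\frac2f\sum_{a=0}^3\theta_a^2\Big)\Big|_{\overline N}
\end{equation}
is a pseudo-QK metric. It is positive definite at all points lying over $N'_+$.
\end{theorem}

\begin{proof}
The sets are non-empty by Proposition \ref{prop:ray}. On $P|_{N'}$ put $q:=\sum_a\theta_a^2$, $G:=-\frac1fg_P+\frac2{f^2}q$ and $\kappa_j:=-\theta_j/f$. By \eqref{eq:dtheta} and $df=-2\theta_0$,
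\begin{equation}\label{eq:Phi}
\Phi_j:=d\kappa_j+2\kappa_k\wedge\kappa_l=-\frac{2\pi}f\omega_j+\frac2{f^2}q_j,\qquad\text{where}\quad q_j:=\theta_k\wedge\theta_l-\theta_0\wedge\theta_j\,.
\end{equation}
By Lemma \ref{lem:hitchin}(b), $g_{\overline N}$ is pseudo-QK once we know that the $\Phi_j$ restrict on $T\overline N$ to a hyper-Hermitian triple with metric $G$. This is a pointwise statement.

The forms $(\theta_0,\theta_1,\theta_2,\theta_3)$ take the values $(0,0,0,f)$ on $X^P$. Contracting $q_1,q_2,q_3$ with $X^P$ thus gives $-f\theta_2$, $f\theta_1$, $f\theta_0$, and we find
\[
\iota_{X^P}q_j=\pi f\,\iota_X\omega_j,\qquad\iota_{X^P}q=f\theta_3,\qquad\iota_{X^P}g_P=2\theta_3\,.
\]
So $X^P$ lies in the kernel of $G$ and of each $\Phi_j$. We may therefore replace $T\overline N$ by any other complement of $X^P$. Since $\eta(X^P)=f_1\neq0$, we can take $\ker\eta$, which we identify with $TN$.

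On $\ker\eta$ we have $g_P=2\pi g_N$, and \eqref{eq:theta} says that $\theta_j=\theta_0\circ I_j$. Composition with $I_j$ thus takes $(\theta_0,\theta_j,\theta_k,\theta_l)$ to $(\theta_j,-\theta_0,-\theta_l,\theta_k)$. Hence $q(I_j-,-)=q_j$, and \eqref{eq:Phi} gives
\[
\Phi_j=G(I_j-,-)\qquad\text{on }\ker\eta\,.
\]

It remains to check non-degeneracy and positivity of $G$ on $\ker\eta$. Up to sign, the forms $\theta_a/\pi$ are $g_N$-dual there to $X,I_1X,I_2X,I_3X$. These vectors are mutually orthogonal and have the same squared norm $(f-f_1)/\pi$. Writing $\mathbb HX$ for their span, we obtain
\begin{equation}\label{eq:sign}
G(y,-)=-\frac{2\pi f_1}{f^2}\,g_N(y,-)\ \text{ for }y\in\mathbb HX,\qquad
G(y,-)=-\frac{2\pi}f\,g_N(y,-)\ \text{ for }y\in(\mathbb HX)^\perp.
\end{equation}
A vector in the kernel of $G|_{\ker\eta}$ lies in $(\mathbb HX)^\perp$ by the first formula, and is then zero by the second. So $g_{\overline N}$ is pseudo-QK.

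Finally, if $f>0>f_1$ then $g_N$ is positive definite on $\mathbb HX$. By Proposition \ref{prop:ray} it is then negative definite on $(\mathbb HX)^\perp$. So \eqref{eq:sign} shows that $G$ is positive definite on $\ker\eta$, and hence on $T\overline N$.
\end{proof}

\subsection{An example}\label{sec:example}

The computations in \cite{CT} use a Darboux frame $(\widetilde\gamma_i,\gamma^i)$ with $\Supp(\Omega)\subset\mathrm{span}\{\gamma^i\}$, and take the $Z_{\gamma^i}$ as coordinates. In indefinite signature these functions can be dependent, a phenomenon known in supergravity as a frame without prepotential \cite{CDFV}. We show that this can happen under the hypotheses of Theorem \ref{thm:QK}.

Let $M=\{|z^0|>|z^1|\}\subset\mathbb C^2$, with $g_M=|dz^0|^2-|dz^1|^2$, $\nabla=D$, $\Lambda=\mathbb Z[i]^2$ and $\xi$ the position vector field. For $\gamma=(1,1)$ we have
\[
\langle\gamma,J\gamma\rangle=g_M(\gamma,\gamma)=0,\qquad Z_\gamma=i(z^0-z^1)\neq0,\qquad Z_{J\gamma}=z^0-z^1\neq0\,.
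\]
So the indicator function $\Omega$ of $\{\pm\gamma,\pm J\gamma\}$ is a mutually local variation of BPS structures. The Hermitian matrix of
\[
T=g_M+2(V_\gamma+V_{J\gamma})\,|dz^0-dz^1|^2
\]
has determinant $-1$ everywhere, so Theorems \ref{thm:HK} and \ref{thm:QK} apply. In every adapted Darboux frame, however, both $Z_{\gamma^i}$ are constant multiples of $z^0-z^1$.

\end{document}
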